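\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ch}{\mathrm{char}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\clog}{c_{\log}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Ramification groups and Galois cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

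\begin{abstract}
Let $K$ be a complete discrete valuation field whose residue field $k$, of characteristic $p>0$, may be imperfect. Kato attached a Swan conductor to each class in $H^q(K,\bQ_p/\bZ_p(q-1))$. We prove that it equals $q$ times the infimum of the logarithmic Abbes--Saito conductors of the splitting fields of the class. The case $q=1$ is a theorem of Kato and Saito. The proof rests on an explicit tower of fields which approximates the fixed fields of the ramification groups. As an application, we show that in mixed characteristic every wild ramification group has cohomological dimension $1+\log_p[k:k^p]$, and we determine how far along the filtration its mod $p$ cohomology survives.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a complete discrete valuation field with valuation $v$, uniformizer $\pi$ and residue field $k$ of characteristic $p>0$. We make no assumption on $\ch(K)$, and $k$ may be imperfect. Put
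\[
d(K)=1+\log_p[k:k^p]\in\{1,2,\ldots,\infty\}.
\]
In this introduction we normalize $v(\pi)=1$.

Wild ramification over $K$ is measured in two ways. For field extensions, Abbes and Saito \cite{AS1} defined a filtration $(G^j_{K,\log})_{j>0}$ of the absolute Galois group $G_K$ by means of rigid geometry. It gives every finite separable extension $L/K$ a conductor
\[
\clog(L/K)=\inf\{j\in\bQ_{>0}\mid G^j_{K,\log}\subseteq G_L\}.
\]
For cohomology classes, Kato \cite{Ka} used cup products with units to define an integer $\sw(\chi)\geq 0$, the Swan conductor, for every
\[
\chi\in H^q(K):=H^q(K,\bQ_p/\bZ_p(q-1)),\qquad q\geq 1.
\]
The group $H^1(K)$ consists of the characters of $G_K$ of $p$-power order, and $H^2(K)$ is the $p$-primary part of the Brauer group.

For a character, $\sw(\chi)$ is the conductor of the cyclic extension cut out by $\chi$. This was proved by Abbes and Saito \cite{AS2} in equal characteristic and by Kato and Saito \cite{KS} in general. For $q\geq 2$ a class has no distinguished splitting field, and to our knowledge no formula relating its Swan conductor to the ramification groups was known. The question is special to imperfect residue fields, since $\sw(\chi)=0$ whenever $q>d(K)$. (R\"ulling and Saito \cite{RS} express conductors of sections of reciprocity sheaves by dilatations, in the manner of Abbes and Saito. Their formula does not concern splitting fields or ramification groups.)

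The question also arises in the theory of close fields. Hattori \cite{Ha}, extending a theorem of Deligne \cite{De} to imperfect residue fields, showed that the extensions of $K$ with small enough ramification are the same as those of a field of characteristic $p$. One would like to know which cohomology classes these extensions split, and what cohomology is left on the ramification groups.

Our main theorem compares the two theories in every degree.

\begin{thm}[Theorem \ref{main}]\label{introA}
Let $q\geq 1$ and $\chi\in H^q(K)$.
\begin{enumerate}
\item For every real number $j\geq 0$,
\[
\inf_{\clog(L/K)\leq j}\ \frac{\sw(\chi_L)}{e_{L/K}}=\max\{0,\ \sw(\chi)-qj\}.
\]
\item We have
\[
\sw(\chi)=q\cdot\inf_{\chi_L=0}\clog(L/K).
\]
\end{enumerate}
Here $L$ runs over finite separable extensions of $K$, and $e_{L/K}$ is the ramification index.
\end{thm}

Thus the two numberings differ by a factor equal to the cohomological degree. For example, every separable splitting field of a division algebra of Swan conductor $n$ has conductor at least $n/2$, and $n/2$ is the best such bound for each algebra. The infimum in (2) always lies in $\frac1q\bZ$, which is a Hasse--Arf theorem for cohomology classes. We do not use \cite{AS2} or \cite{KS}, so the case $q=1$ gives another proof of the equality of conductors obtained there.

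When $k$ is perfect, the groups $G^j_{K,\log}$ are free pro-$p$ groups. In mixed characteristic this fails for every imperfect $k$, however large $j$ is.

\begin{thm}[Theorem \ref{cohom}]\label{introB}
Suppose $\ch(K)=0$ and put $e=v(p)$. Let $0<i\leq j$ be rational numbers.
\begin{enumerate}
\item The pro-$p$ group $G^j_{K,\log}$ has cohomological dimension $d(K)$.
\item For every integer $q$ with $1\leq q\leq d(K)$, the restriction map
\[
H^q(G^i_{K,\log},\bF_p)\to H^q(G^j_{K,\log},\bF_p)
\]
is zero if $j-i>\frac{pe}{q(p-1)}$ and non-zero if $j-i<\frac{pe}{q(p-1)}$.
\end{enumerate}
\end{thm}

Both theorems come from an explicit approximation of the fixed field of $G^j_{K,\log}$. Suppose that $d=d(K)$ is finite, and let $b_2,\ldots,b_d$ be units lifting a $p$-basis of $k$. For $j>0$ and an integer $m\geq 2$ prime to $p$, let $K_{m,j}$ be the field generated over $K(\pi^{1/m})$ by one preimage of each of $\pi^{1/m},b_2,\ldots,b_d$ under the $\lfloor mj\rfloor$-th iterate of the polynomial $X^p+\pi^{1/m}X$. We write $\fD$ for the different.

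\begin{thm}[Theorem \ref{criterion}]\label{introC}
A finite Galois extension $L/K$ satisfies $\clog(L/K)\leq j$ if and only if
\[
\lim_{m\to\infty}v(\fD_{LK_{m,j}/K_{m,j}})=0.
\]
\end{thm}

If the iteration is continued indefinitely, the completed union is a perfectoid field. Theorem \ref{introC} can therefore be read as almost purity with an exact rate: the Abbes--Saito conductor is the time that an extension needs in order to become almost unramified along the tower.

The idea behind Theorem \ref{introA} is the following. The leading term of a class of Swan conductor $n$ is a logarithmic $q$-form with a pole of order $n$. An extension of conductor $j$ can make each $1$-form divisible by about $\pi^j$ and no more, so it should lower the pole by at most $qj$. To prove this, we first make a tame base change of large degree, after which errors of the order of the valuation $\eta$ of the new uniformizer are negligible. The $t$-th field $K_t$ of the tower has conductor at most $(t+1)\eta$, and its different has valuation $dt\eta$. On the other hand, the valuation of the different of any extension is at most $d$ times its conductor. Hence every extension of conductor at most $t\eta$ is nearly unramified over $K_t$, and it is enough to follow the Swan conductor along the tower. A computation with corestrictions shows that it falls by $q\eta$ at each stage, up to a total error $\eta$.

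Some ingredients are taken from earlier work. Bounding a different by counting generators of the module of differentials goes back to Faltings \cite{Fa}, and the bound for the exponent of that module in terms of the conductor is due to Abbes and Saito \cite[Appendix]{AS1}. The logarithmic different is Hyodo's depth of ramification \cite{Hy}, and our norm estimates follow \cite[Chapitre V]{Se}. For perfect residue fields, the comparison of differents with conductors appears in \cite{CG}, and towers obtained by iterating a lift of Frobenius are studied in \cite{CD}.

Two things are not proved here. We do not decide whether the infimum in Theorem \ref{introA} (2) is attained when $q\geq 2$. We also compare only the numerical conductors, whereas for $q=1$ the paper \cite{KS} compares their refinements as well.

\medskip
\noindent{\bf Conventions.} From now on the valuation $v:K^\times\to\bQ$ is not assumed to be normalized, and we put $\eta_K=v(\pi)$. On every extension of complete discrete valuation fields $K'/K$, algebraic or not, we use the valuation extending $v$. Ramification groups are indexed by values of $v$, so that our $G^j_K$ and $G^j_{K,\log}$ are the groups of index $j/\eta_K$ in \cite{AS1}. A \emph{tame} extension is a finite extension with separable residue extension and ramification index prime to $p$. Composita are taken in an algebraic closure of the largest field involved.

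\section{Lemmas on conductors and differents}

\subsection{Conductors}

We recall what we need from \cite[Sections 3 and 6]{AS1}. Let $B=\cO_K[X_1,\ldots,X_n]/(f_1,\ldots,f_r)$ be a finite flat $\cO_K$-algebra and let $j\in\bQ_{>0}$. The \emph{tube of level $j$} is the affinoid subdomain of the unit polydisc given by $v(f_i(x))\geq j$ for all $i$. The set $\cF^j(B)$ of its geometric connected components is a contravariant functor of $B$, and there is a natural map
\[
\cF(B):=\Hom_{\cO_K\text{-alg.}}(B,\bar K)\to\cF^j(B).
\]
If $B=\cO_L$ for a finite separable extension $L/K$, this map is surjective, and it is bijective if and only if the non-logarithmic ramification group $G^j_K$ lies in $G_L$. We let $c(L/K)$ be the infimum of the numbers $j$ with this property.

The groups $G^j_K$ and $G^j_{K,\log}$ are closed and normal, and they decrease with $j$. So both conductors are unchanged on passing to a Galois closure, and the conductor of a compositum is the maximum of the conductors. By \cite[Proposition 3.15]{AS1}, the group $G^j_{K,\log}$ lies in the wild inertia group, we have $G_K^{j+\eta_K}\subseteq G^j_{K,\log}\subseteq G_K^j$, and $G^j_{K',\log}=G^j_{K,\log}$ if $K'/K$ is tame. Therefore
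\begin{gather}
\clog(L/K)\leq c(L/K)\leq \clog(L/K)+\eta_K,\label{sandwich}\\
\clog(LK'/K')=\clog(LK'/K)=\clog(L/K)\quad\text{for $K'/K$ tame}.\label{tame}
\end{gather}

\begin{lem}\label{basic}
\begin{enumerate}
\item Suppose that $B\otimes_{\cO_K}K$ is \'etale and that $\cF(B)\to\cF^j(B)$ is injective. Then $c(L/K)\leq j$ for each field factor $L$ of $B\otimes_{\cO_K}K$.
\item For any extension of complete discrete valuation fields $K'/K$ and any finite separable $L/K$, we have $c(LK'/K')\leq c(L/K)$.
\item Let $g\in\cO_K[X]$ be monic and separable, and let $D,\mu\geq 0$. Suppose that $v(g'(x))\leq D$ for all roots $x$ of $g$, and that $v(x-x')\leq\mu$ for all distinct roots $x,x'$. Then $c(K(x)/K)\leq D+\mu$ for each root $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The injection $\cF(\cO_L)\to\cF(B)\to\cF^j(B)$ factors through $\cF^j(\cO_L)$.

(2) A decomposition of the tube of $\cO_L$ into disjoint affinoids which separate the points of $\cF(\cO_L)$ persists after extending scalars. Apply (1) to $\cO_L\otimes_{\cO_K}\cO_{K'}$.

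(3) Let $j>D+\mu$ be rational, and suppose $v(g(z))\geq j$. Let $x$ be a root nearest to $z$. For every other root $x'$ we have $v(z-x')\leq v(x-x')$. Hence $v(g(z))\leq v(z-x)+v(g'(x))$, and $v(z-x)\geq j-D>\mu$. So the tube of $\cO_K[X]/(g)$ is covered by pairwise disjoint closed discs, one around each root, and (1) applies.
\end{proof}

Let $L/K$ be finite separable. The local ring $\cO_L$ is a finite flat complete intersection over $\cO_K$, so it has a presentation
\[
\cO_L=\cO_K[X_1,\ldots,X_n]/(f_1,\ldots,f_n)
\]
with as many equations as variables (\cite[Lemma 7.1]{AS1}). For $\sigma\in\cF(\cO_L)$, let $x_\sigma$ be the corresponding zero of $f=(f_1,\ldots,f_n)$.

\begin{lem}\label{param}
Let $j>c(L/K)$ be rational. There are a finite extension $K'/K$, an element $\varpi\in K'$ with $v(\varpi)=j$, and tuples
\[
\Phi_\sigma\in\cO_{K'}\langle S_1,\ldots,S_n\rangle^n\qquad(\sigma\in\cF(\cO_L))
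\]
such that $\Phi_\sigma(0)=x_\sigma$, such that $f(\Phi_\sigma(S))=\varpi S$, and such that the geometric connected components of the tube of level $j$ are the images of the unit polydisc under the $\Phi_\sigma$.
\end{lem}

\begin{proof}
Put $N=[L:K]$. Choose $K'$ containing such a $\varpi$, and so large that the $N$ geometric components are defined over $K'$. Consider
\[
A=\cO_{K'}\langle X,S\rangle/(f_1-\varpi S_1,\ldots,f_n-\varpi S_n).
\]
Over the residue field $k'$ of $K'$ the equations form a regular sequence, and their quotient ring is $(\cO_L\otimes_{\cO_K}k')[S]$. Hence $A$ is flat over $\cO_{K'}$ and, being complete, free of rank $N$ over $\cO_{K'}\langle S\rangle$. The affinoid algebra $A\otimes_{\cO_{K'}}K'$ of the tube is a product of $N$ non-zero rings. Each factor is then projective of rank one over $K'\langle S\rangle$, and so equals $K'\langle S\rangle$. Let $\Phi_\sigma$ be the image of $X$ in the factor belonging to $\sigma$. Its entries are power-bounded, so they have integral coefficients.
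\end{proof}

\begin{prop}\label{diffcond}
Let $M/L/K$ be finite separable extensions.
\begin{enumerate}
\item If $d(K)$ is finite, then $v(\fD_{L/K})\leq d(K)\,c(L/K)$.
\item We have $c(M/K)\leq c(L/K)+c(M/L)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $j>c(L/K)$ be rational, and use the notation of Lemma \ref{param}.

(1) Let $J$ be the Jacobian matrix of $f$ at $x_\sigma$. Differentiating $f(\Phi_\sigma(S))=\varpi S$ at $0$ shows that $\varpi J^{-1}$ is integral. So $\Omega^1_{\cO_L/\cO_K}$ is a direct sum of modules $\cO_L/(a_i)$ with $0<v(a_i)\leq j$. If $l$ is the residue field of $L$, the number of summands is at most $1+\dim_l\Omega^1_{l/k}$. This is at most $d(K)$, because $[l:l^p]=[k:k^p]$. For a complete intersection the different is generated by $\det J$ (\cite[\S 10]{Ku}). Hence $v(\fD_{L/K})=\sum v(a_i)\leq d(K)j$.

(2) Write $\cO_M=\cO_K[X,Y]/(f(X),g(X,Y))$, and let $j'>c(M/L)$ be rational. The tube of $\cO_M$ of level $j+j'$ is a disjoint union of affinoids $Z_\sigma$, where $Z_\sigma$ is the part on which $x$ lies in the image of $\Phi_\sigma$. For $(x,y)\in Z_\sigma$ we have $x=\Phi_\sigma(f(x)/\varpi)$, so the entries of $x-x_\sigma$ have valuation at least $j'$. It follows that the entries of $g(x_\sigma,y)$ have valuation at least $j'$. Thus $(x,y)\mapsto y$ maps $Z_\sigma$ to the tube of level $j'$ of $\cO_M$ over $\cO_L$, with scalars extended by $\sigma$. In that tube, distinct extensions of $\sigma$ to $M$ lie in distinct components. So $\cF(\cO_M)\to\cF^{j+j'}(\cO_M)$ is injective.
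\end{proof}

\subsection{The logarithmic different}

For a finite separable extension $L/K$, put
\[
\delta(L/K)=v(\fD_{L/K})-\eta_K+\eta_L .
\]
This number is additive in towers and vanishes for tame extensions.

\begin{lem}\label{norm}
Put $\delta=\delta(L/K)$.
\begin{enumerate}
\item We have $v(\Tr_{L/K}y)\geq v(y)+\delta$ for all $y\in L$. Every $w\in K^\times$ is the trace of some $y$ with $v(y)=v(w)-\delta$. In particular $\delta\geq 0$.
\item Suppose $[L:K]=p$. If $v(y)\geq\delta$, then
\[
v(N_{L/K}(1+y)-1)\geq v(y)+\delta.
\]
If $v(y)>\delta$, then $v(N_{L/K}(1+y)-1-\Tr_{L/K}y)>v(y)+\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\fD_{L/K}=\fm_L^D$ and $e=e_{L/K}$, so that $\delta=(D-e+1)\eta_L$. By the definition of the different, $\Tr_{L/K}(\fm_L^a)=\fm_K^{\lfloor (a+D)/e\rfloor}$. The first two assertions of (1) follow, and the third holds because $v(\Tr_{L/K}y)\geq v(y)$.

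For (2), write $N_{L/K}(1+y)=1+\sigma_1+\cdots+\sigma_p$, where $\sigma_i$ is the $i$-th elementary symmetric function of the conjugates of $y$. Newton's identities and (1) give $v(\sigma_i)\geq iv(y)+\delta$ for $1\leq i<p$. Moreover $v(\sigma_p)=pv(y)\geq 2v(y)$.
\end{proof}

\begin{cor}\label{logineq}
Let $M/L/K$ be finite separable extensions.
\begin{enumerate}
\item We have $\clog(M/K)\leq\clog(L/K)+\clog(M/L)$.
\item If $d(K)$ is finite, then $\delta(L/K)\leq d(K)\clog(L/K)$.
\item If $L/K$ is Galois, then $\clog(L/K)\leq\frac{p}{p-1}\delta(L/K)$.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{tame}, none of the numbers involved changes under the base change to $K(\pi^{1/m})$ with $p\nmid m$. So we may neglect errors bounded by a fixed multiple of $\eta_K$. Then (1) and (2) follow from Proposition \ref{diffcond} and \eqref{sandwich}.

A Galois extension is a tame extension followed by cyclic extensions of degree $p$. By (1), it is enough to prove (3) for a cyclic extension of degree $p$. Then $\cO_L=\cO_K[x]$ for some $x$, and the difference of any two distinct conjugates of $x$ has valuation $v(\fD_{L/K})/(p-1)$. Lemma \ref{basic} (3) gives $c(L/K)\leq\frac{p}{p-1}v(\fD_{L/K})\leq\frac p{p-1}(\delta(L/K)+\eta_K)$.
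\end{proof}

\section{Swan conductors and norms}

\subsection{Kato's theory}

We put $H^q(K)=\varinjlim_aH^q(K,\bZ/p^a(q-1))$. As usual, $\bZ/p^a(r)$ means $\mu_{p^a}^{\otimes r}$ if $\ch(K)=0$ and $W_a\Omega^r_{\log}[-r]$ if $\ch(K)=p$. The product of $\chi\in H^q(K)$ with $u_1,\ldots,u_r\in K^\times$ is written $\{\chi,u_1,\ldots,u_r\}\in H^{q+r}(K)$. It satisfies the projection formula for the corestriction $\Cor$ along finite separable extensions.

Let $\Omega^1(K)$ be the quotient of $\Omega^1_k\oplus(k\otimes_{\bZ}K^\times)$ by the $k$-subspace spanned by the elements $d\bar u-\bar u\otimes u$ with $u\in\cO_K^\times$. We write $\dlog x$ for the class of $1\otimes x$, and put $\Omega^q(K)=\bigwedge^q_k\Omega^1(K)$. A \emph{logarithmic basis} of $K$ is a family $(b_i)$ made up of a uniformizer and of units lifting a $p$-basis of $k$. The $\dlog b_i$ then form a basis of $\Omega^1(K)$. After ordering the indices, the products $\dlog b_I=\bigwedge_{i\in I}\dlog b_i$ with $\sharp I=q$ form a basis of $\Omega^q(K)$.

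For $a\in k$, let $[a]\in H^1(K)$ be the unramified character given by the equation $Y^p-Y=a$. By \cite[\S 1]{Ka} there is a homomorphism
\[
\lambda_K:\Omega^q(K)\to H^{q+1}(K),\qquad a\dlog u_1\wedge\cdots\wedge\dlog u_q\mapsto\{[a],u_1,\ldots,u_q\}.
\]
If it kills $\alpha+\beta\wedge\dlog\pi$, where $\alpha\in\Omega^q_k$ and $\beta\in\Omega^{q-1}_k$, then each of $\alpha$ and $\beta$ is of the form $\xi-C\xi$, with $\xi$ a closed form and $C$ the Cartier operator.

For each $n\geq0$, the classes with $\sw(\chi)\leq n$ form a subgroup of $H^q(K)$. We use the following properties. In (K2) and (K3), $K'/K$ is any extension of complete discrete valuation fields and $z$ is any element of $\cO_{K'}$; the statements follow from those of Kato by specializing his variable to $z$.

\begin{enumerate}[(K1)]
\item (\cite[Proposition 6.1]{Ka}) We have $\sw(\chi)=0$ if and only if $\chi$ is split by a finite unramified extension.
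\item (\cite[Definition 2.1]{Ka}) If $\sw(\chi)\leq n$, then $\{\chi,1+\pi^{n+1}z\}=0$ in $H^{q+1}(K')$.
\item (\cite[Theorem 5.1 and Corollary 5.2]{Ka}) If $\sw(\chi)=n\geq 1$, there is a non-zero $\omega\in\Omega^q(K)$, independent of $K'$ and $z$, such that
\[
\{\chi,1+\pi^nz\}=\lambda_{K'}(\bar z\,\omega).
\]
We call $\omega$ the \emph{refined form} of $\chi$ with respect to $\pi$.
\item (\cite[Theorem 3.2 and Proposition 4.1]{Ka}) Suppose $p\chi=0$ and put $n=\sw(\chi)$. If $\ch(K)=0$, suppose also that $K$ contains a primitive $p$-th root of unity $\zeta$ and that $n\eta_K<\frac{p}{p-1}v(p)$. Then $\chi$ is a finite sum of classes $\{\psi,u_2,\ldots,u_q\}$, where $\psi$ is the character attached to an equation
\[
\begin{cases}
Y^p-Y=a&\text{if }\ch(K)=p,\\
(1+(\zeta-1)Y)^p=1+(\zeta-1)^pa&\text{if }\ch(K)=0,
\end{cases}
\]
with $a\in\pi^{-n}\cO_K$.
\end{enumerate}

Let $\wt K$ be the completion of the rational function field $K(T)$ for the Gauss valuation. It has uniformizer $\pi$ and residue field $k(T)$. For a finite separable extension $L/K$ we have $\cO_{\wt L}=\cO_L\otimes_{\cO_K}\cO_{\wt K}$, and hence $\delta(\wt L/\wt K)=\delta(L/K)$.

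\begin{lem}\label{nonzero}
If $\omega\in\Omega^q(K)$ is non-zero, then $\lambda_{\wt K}(T\omega)\neq 0$.
\end{lem}

\begin{proof}
Let $\alpha\in\Omega^r_k$, and suppose that $T\alpha=\xi-C\xi$ for a closed form $\xi$ over $k(T)$. It is enough to show that $\alpha=0$. Expand $\xi=\sum_m\xi_m$ at $T=\infty$, with $\xi_m\in T^m(\Omega^r_k\oplus\Omega^{r-1}_k\wedge\dlog T)$ and $\xi_m=0$ for $m\gg0$. Each $\xi_m$ is closed, and the term of degree $m$ of $C\xi$ is $C\xi_{pm}$. So $\xi_{p^a}=C\xi_{p^{a+1}}$ for all $a\geq 1$, which forces $\xi_p=0$. Then $T\alpha=\xi_1$ is closed, and therefore $\alpha=0$.
\end{proof}

\subsection{Change of field}

For $\chi\in H^q(K)$ and an extension of complete discrete valuation fields $K'/K$, put
\[
s(\chi,K')=\sw(\chi_{K'})\,\eta_{K'}.
\]
By (K2), (K3) and Lemma \ref{nonzero}, for $y\in\fm_K$ the class $\{\chi,1+yT\}\in H^{q+1}(\wt K)$ satisfies
\begin{equation}\label{test}
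\{\chi,1+yT\}\ 
\begin{cases}
=0&\text{if }v(y)>s(\chi,K),\\
\neq0&\text{if }v(y)=s(\chi,K).
\end{cases}
\end{equation}

\begin{lem}\label{mono}
We have $s(\chi,K')\leq s(\chi,K)$. If $\sw(\chi)\geq 1$, equality holds if and only if the refined form $\omega$ has non-zero image in $\Omega^q(K')$. Equality always holds if $K'/K$ is tame.
\end{lem}

\begin{proof}
If $\sw(\chi)=0$, use (K1). Suppose $n=\sw(\chi)\geq 1$, and let $y\in\fm_{K'}$. By (K3) for $K$, the class $\{\chi,1+yT\}$ over $\wt{K'}$ vanishes if $v(y)>s(\chi,K)$, and it equals $\lambda_{\wt{K'}}(T\omega)$ if $y=\pi^n$. The first two assertions follow from Lemma \ref{nonzero} and from \eqref{test} for $K'$. If $K'/K$ is tame, the map $\Omega^q(K)\to\Omega^q(K')$ is injective.
\end{proof}

\begin{lem}\label{drop}
Let $K=E_0\subseteq E_1\subseteq\cdots\subseteq E_r=L$ be a chain of separable extensions of degree $p$. Let $\mu\geq 0$ be an upper bound for the numbers $\delta(E_i/E_{i-1})$. Then
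\[
s(\chi,K)\leq\max\{s(\chi,L),\mu\}+\delta(L/K).
\]
Consequently, $s(\chi,K)\leq s(\chi,L)+2v(\fD_{L/K})$ for every finite Galois extension $L/K$.
\end{lem}

\begin{proof}
By induction we may assume $r=1$. Put $\delta=\delta(L/K)$, and suppose that $s(\chi,K)>\max\{s(\chi,L),\delta\}+\delta$. Let $n=\sw(\chi)\geq1$, and let $\omega$ be the refined form. By Lemma \ref{norm} (1) there is $y\in L$ with $\Tr_{L/K}y=\pi^n$ and $v(y)=s(\chi,K)-\delta$. As $v(y)>\delta$, Lemma \ref{norm} (2) gives $N_{\wt L/\wt K}(1+yT)=1+\pi^nz$ with $\bar z=T$. Hence
\[
\Cor_{\wt L/\wt K}\{\chi,1+yT\}=\{\chi,1+\pi^nz\}=\lambda_{\wt K}(T\omega)\neq0.
\]
But $v(y)>s(\chi,L)$, so $\{\chi,1+yT\}=0$ by \eqref{test}. This is a contradiction.

A Galois extension is a chain of extensions of degree $p$ over its maximal tame subextension. The last assertion follows by Lemma \ref{mono}, taking $\mu=\delta(L/K)\leq v(\fD_{L/K})$.
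\end{proof}

A class of small Swan conductor can be split by an extension of small conductor. A crude bound will be enough.

\begin{lem}\label{kill}
Suppose $p^a\chi=0$. If $\ch(K)=0$, suppose that $\mu_p\subseteq K$ and $s(\chi,K)\leq v(p)$. Then $\chi$ is split by a finite separable extension $L/K$ with $c(L/K)\leq ap\cdot s(\chi,K)$.
\end{lem}

\begin{proof}
First let $a=1$. Put $n=\sw(\chi)$ and $s=s(\chi,K)$, and consider one of the equations in (K4). After division by its leading coefficient, it has integral coefficients apart from the constant term, which lies in $\pi^{-n}\cO_K$. Its distinct roots differ by units. In characteristic zero, this is because $1+(\zeta-1)y$ is a unit for each root $y$. So the elements $\pi^ny$ are the roots of a monic polynomial of degree $p$ over $\cO_K$, and their differences have valuation $s$. By Lemma \ref{basic} (3), we have $c(K(y)/K)\leq(p-1)s+s=ps$. The compositum of the finitely many fields $K(y)$ splits $\chi$.

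For $a>1$, first split $p^{a-1}\chi$, whose Swan conductor is at most that of $\chi$. Then conclude by induction, using Lemma \ref{mono} and Proposition \ref{diffcond} (2).
\end{proof}

\section{An explicit tower}

\subsection{Construction}

In this section we write $\eta=\eta_K$. Except in Theorem \ref{criterion}, we assume that $v(p)>\eta$; this is no restriction if $\ch(K)=p$. Put
\[
P(X)=X^p+\pi X,
\]
and let $P^{\circ t}$ be its $t$-th iterate. Then $v(P'(x))=\eta$ for all $x\in\cO_{\bar K}$.

\begin{lem}\label{itercond}
If $P^{\circ t}(x)\in\cO_K$, then $K(x)/K$ is separable and $c(K(x)/K)\leq(t+1)\eta$.
\end{lem}

\begin{proof}
The derivative of $P^{\circ t}$ has valuation $t\eta$ at every integral point. If $y\neq y'$ are integral and $v(y-y')>\eta$, then Taylor's formula gives $v(P(y)-P(y'))=v(y-y')+\eta$. By induction $P^{\circ t}(y)\neq P^{\circ t}(y')$. So Lemma \ref{basic} (3) applies with $D=t\eta$ and $\mu=\eta$.
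\end{proof}

For the rest of this section, assume that $d=d(K)$ is finite. Fix a logarithmic basis $b_1=\pi,b_2,\ldots,b_d$, and choose elements $x_{i,t}\in\bar K$ with
\[
x_{i,0}=b_i,\qquad P(x_{i,t+1})=x_{i,t}.
\]
For $\bt=(t_1,\ldots,t_d)\in\bZ_{\geq0}^d$, put $K_{\bt}=K(x_{1,t_1},\ldots,x_{d,t_d})$. We write $K_t$ for $K_{(t,\ldots,t)}$.

\begin{lem}\label{steps}
The elements $x_{1,t_1},\ldots,x_{d,t_d}$ form a logarithmic basis of $K_{\bt}$. The extension $E/K_{\bt}$ obtained by raising $t_i$ by one has the following properties.
\begin{enumerate}
\item It is separable of degree $p$, its residue extension is purely inseparable, and $v(\fD_{E/K_{\bt}})=\eta$.
\item We have $\delta(E/K_{\bt})=\eta$ if $i>1$, and $\delta(E/K_{\bt})=(1-p^{-t_1}+p^{-t_1-1})\eta$ if $i=1$.
\item The norm of $x_{i,t_i+1}$ is $\pm x_{i,t_i}$, and $\dlog x_{i,t_i}=0$ in $\Omega^1(E)$.
\end{enumerate}
In particular $v(\fD_{K_t/K})=dt\eta$, while $c(K_t/K)\leq(t+1)\eta$.
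\end{lem}

\begin{proof}
We use induction on $\sum t_i$. The polynomial $P(X)-x_{i,t_i}$ over $K_{\bt}$ is Eisenstein if $i=1$. If $i>1$, it has the irreducible reduction $X^p-\bar x_{i,t_i}$. In both cases its root $x=x_{i,t_i+1}$ generates $\cO_E$ over $\cO_{K_{\bt}}$, and replacing $x_{i,t_i}$ by $x$ gives a logarithmic basis of $E$. The different is generated by $P'(x)$, and $v(x_{1,t})=p^{-t}\eta$. This proves (1), (2) and the formula for the norm. Finally, $x_{i,t_i}=x^p(1+\pi x^{1-p})$ and $v(\pi x^{1-p})>0$, so $\dlog x_{i,t_i}=0$ in $\Omega^1(E)$. The bound for the conductor is Lemma \ref{itercond}.
\end{proof}

\subsection{Almost purity with a rate}

The fields $K_t$ nearly attain the bound of Proposition \ref{diffcond} (1). This leaves little room for any further ramification.

\begin{prop}\label{purity}
Let $L/K$ be finite separable with $c(L/K)\leq(t+a)\eta$, where $a\geq 1$. Then $v(\fD_{LK_t/K_t})\leq ad\eta$.
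\end{prop}

\begin{proof}
We have $c(LK_t/K)\leq(t+a)\eta$, so $v(\fD_{LK_t/K})\leq d(t+a)\eta$ by Proposition \ref{diffcond} (1). Subtract $v(\fD_{K_t/K})=dt\eta$.
\end{proof}

\begin{thm}\label{criterion}
Suppose that $d(K)$ is finite and $v(\pi)=1$. Let $j>0$, and let $K_{m,j}$ be as in the introduction. A finite Galois extension $L/K$ satisfies $\clog(L/K)\leq j$ if and only if $v(\fD_{LK_{m,j}/K_{m,j}})\to0$ as $m\to\infty$ through the integers prime to $p$.
\end{thm}

\begin{proof}
Put $K'=K(\pi^{1/m})$ and $t=\lfloor mj\rfloor$. Then $\eta_{K'}=1/m<v(p)$ and $K_{m,j}=K'_t$. If $\clog(L/K)\leq j$, then $c(LK'/K')\leq(t+2)/m$ by \eqref{sandwich} and \eqref{tame}. Proposition \ref{purity} gives $v(\fD_{LK'_t/K'_t})\leq 2d/m$. For the converse, Corollary \ref{logineq} gives
\[
\clog(L/K)\leq\clog(K'_t/K)+\clog(LK'_t/K'_t)\leq j+\frac1m+2v(\fD_{LK'_t/K'_t}).\qedhere
\]
\end{proof}

\subsection{Swan conductors along the tower}

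\begin{prop}\label{along}
Let $u\geq 0$ and $\chi\in H^q(K_u)$. For $t\geq u$, put $s_t=s(\chi,K_t)$. Then
\[
\bigl|\,s_t-\max\{0,\ s_u-q(t-u)\eta\}\,\bigr|\leq\eta .
\]
\end{prop}

\begin{proof}
By Lemma \ref{mono}, the sequence $s_t$ is non-increasing. We may assume that $s_u>0$ and $t>u$.

\emph{Lower bound.} Expand the refined form of $\chi$ in the logarithmic basis $(x_{i,u})_i$ of $K_u$. Choose a set $I$ of $q$ indices whose coefficient is non-zero. Let $E=K_{\bt}$, where $t_i=u$ for $i\in I$ and $t_i=t$ otherwise. By Lemma \ref{steps}, the forms $\dlog x_{i,u}$ with $i\notin I$ vanish in $\Omega^1(E)$, and those with $i\in I$ are part of a basis. So the refined form has non-zero image in $\Omega^q(E)$, and $s(\chi,E)=s_u$ by Lemma \ref{mono}. The extension $K_t/E$ is a chain of $q(t-u)$ extensions of degree $p$, each with $\delta\leq\eta$. Lemma \ref{drop} gives
\[
s_u\leq s_t+\eta+q(t-u)\eta .
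\]

\emph{Upper bound.} We claim that for $r\geq u$,
\begin{equation}\label{onestep}
s_{r+1}\geq\eta\quad\Longrightarrow\quad s_r\geq s_{r+1}+q\eta-(p^{-r}-p^{-r-1})\eta .
\end{equation}
Granting this, either $s_t<\eta$, or we may sum \eqref{onestep} over $u\leq r<t$ and get $s_t\leq s_u-q(t-u)\eta+\eta$. In both cases the proposition follows.

To prove \eqref{onestep}, put $L=K_{r+1}$ and $x_i=x_{i,r+1}$. Write the refined form of $\chi_L$ with respect to $x_1$ as $\sum_Ja_J\dlog x_J$, and choose $I$ with $a_I\neq0$. Let $y\in L$ be the product of $x_1^{\sw(\chi_L)}$ and a unit lifting $a_I^{-1}$. Then $v(y)=s_{r+1}$, and (K3) gives
\begin{equation}\label{expand}
\{\chi,1+yT\}=\sum_J\{[Ta_J/a_I],x_J\}\quad\text{in }H^{q+1}(\wt L),
\end{equation}
where $x_J$ stands for the list of the $x_i$ with $i\in J$.

Let $M=K_r(x_i\mid i\notin I)$. We compute the corestriction of \eqref{expand} to $\wt M$. The residue extension of $\wt L/\wt M$ is purely inseparable. So each $[Ta_J/a_I]$ is the restriction of a character over $\wt M$ which is killed by $p$.

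If $J\neq I$, choose $i\in I\setminus J$. The term indexed by $J$ is then the restriction of a class killed by $p$ over the subfield $\wt M(x_h\mid h\in I\setminus\{i\})$, over which $\wt L$ has degree $p$. Hence its corestriction is zero.

For $J=I=\{i_1,\ldots,i_q\}$, we apply the projection formula to one variable at a time. By Lemma \ref{steps} (3), the corestriction of this term is
\[
\{[T],\pm x_{i_1,r},\ldots,\pm x_{i_q,r}\}=\lambda_{\wt M}(T\dlog x_{i_1,r}\wedge\cdots\wedge\dlog x_{i_q,r}).
\]
It is non-zero by Lemma \ref{nonzero}, because the $x_{i,r}$ with $i\in I$ belong to a logarithmic basis of $M$.

We have shown that $\{\chi,N_{\wt L/\wt M}(1+yT)\}\neq0$. By (K2), and since $\wt M$ and $M$ have the same value group,
\[
s(\chi,M)\geq v\bigl(N_{\wt L/\wt M}(1+yT)-1\bigr).
\]
The extension $L/M$ is a chain of $q$ extensions of degree $p$, each with $\delta\leq\eta\leq v(y)$. By Lemma \ref{norm} (2) and Lemma \ref{steps} (2), the right-hand side is at least
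\[
v(y)+\delta(L/M)\geq s_{r+1}+q\eta-(p^{-r}-p^{-r-1})\eta .
\]
As $s_r\geq s(\chi,M)$, this proves \eqref{onestep}.
\end{proof}

\begin{cor}\label{lower}
Let $u\leq t$ and $\chi\in H^q(K_u)$. Let $L/K$ be finite separable with $c(L/K)\leq(t+1)\eta$. Then
\[
s(\chi,LK_t)\geq s(\chi,K_u)-q(t-u)\eta-(2d+1)\eta .
\]
\end{cor}

\begin{proof}
By Lemma \ref{mono} we may replace $L$ by its Galois closure. Then Proposition \ref{purity} and Lemma \ref{drop} give $s(\chi,LK_t)\geq s(\chi,K_t)-2d\eta$. Now apply Proposition \ref{along}.
\end{proof}

\section{The comparison theorem}

\subsection{Reduction to a finite $p$-basis}

We now allow $d(K)$ to be infinite. The lower bound in the main theorem is reduced to the finite case by enlarging $K$, and the upper bound by shrinking it.

Let $S$ be a finite subset of a logarithmic basis of $K$ which contains the uniformizer. Adjoin to $K$ compatible systems of $p$-power roots of the basis elements outside $S$, and complete. The result is an extension of complete discrete valuation fields $K^S/K$, of ramification index one, with logarithmic basis $S$. For the basis elements $b$ outside $S$, we have $\dlog b=0$ in $\Omega^1(K^S)$.

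\begin{lem}\label{reduce}
Let $\chi\in H^q(K)$.
\begin{enumerate}
\item There is a set $S$ as above with $\sharp S\leq q+1$ and $s(\chi,K^S)=s(\chi,K)$.
\item There are a closed subfield $F\subseteq K$ containing $\pi$, with $d(F)$ finite, and a class $\chi_0\in H^q(F)$ which restricts to $\chi$ and has the same Swan conductor as $\chi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume $\sw(\chi)\geq1$. Choose $I$ such that $\dlog b_I$ occurs in the refined form. Let $S$ consist of the uniformizer and the $b_i$ with $i\in I$, and apply Lemma \ref{mono}.

(2) The class $\chi$ comes from a class over a finitely generated subfield $F_0\subseteq K$ containing $\pi$. Let $F$ run over the closures in $K$ of the finitely generated subfields containing $F_0$, and let $\chi_F$ be the resulting classes. The residue field of $F$ has finite transcendence degree over $\bF_p$, so $d(F)$ is finite. Moreover $\Omega^q(K)=\varinjlim_F\Omega^q(F)$. Choose $F$ with $\sw(\chi_F)$ minimal. If this minimum is zero, then so is $\sw(\chi)$. Otherwise, by Lemma \ref{mono}, the refined form of $\chi_F$ has non-zero image in $\Omega^q(F')$ for every $F'\supseteq F$ in the family, and hence in $\Omega^q(K)$. Lemma \ref{mono} then gives $\sw(\chi_F)=\sw(\chi)$.
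\end{proof}

\subsection{Proof of the theorem}

\begin{thm}\label{main}
Let $q\geq1$ and $\chi\in H^q(K)$, and put $s=s(\chi,K)$. With $L$ running over the finite separable extensions of $K$, we have
\begin{enumerate}
\item $\inf\{s(\chi,L)\mid\clog(L/K)\leq j\}=\max\{0,s-qj\}$ for every real $j\geq0$;
\item $\inf\{\clog(L/K)\mid\chi_L=0\}=s/q$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{tame} and Lemma \ref{mono}, neither $s$ nor the two infima change when $K$ is replaced by a tame extension. So we may assume that $\eta=\eta_K$ is smaller than $v(p)$, and that $\mu_p\subseteq K$ if $\ch(K)=0$. As $\eta$ can be made arbitrarily small, it is enough to prove the equalities up to errors $C\eta$, where $C$ depends only on $p$, $q$ and an integer $a$ with $p^a\chi=0$.

\emph{Lower bounds.} Suppose $\clog(L/K)\leq j$, and put $t=\lceil j/\eta\rceil$. Let $K'=K^S$ be as in Lemma \ref{reduce} (1). By Lemma \ref{basic} (2) and \eqref{sandwich},
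\[
c(LK'/K')\leq c(L/K)\leq(t+1)\eta.
\]
Apply Corollary \ref{lower} over $K'$, with $u=0$ and $d\leq q+1$. It gives
\[
s(\chi,L)\geq s(\chi,LK'_t)\geq s-qt\eta-(2q+3)\eta\geq s-qj-(3q+3)\eta .
\]
This proves the inequality $\geq$ in (1). If $\chi_L=0$, then $s(\chi,L)=0$, so it also proves the inequality $\geq$ in (2).

\emph{Upper bounds.} Let $F$ and $\chi_0$ be as in Lemma \ref{reduce} (2). Let $(F_t)$ be the tower over $F$, and put $L_t=KF_t$. By Lemma \ref{itercond}, Lemma \ref{mono} and Proposition \ref{along},
\[
c(L_t/K)\leq(t+1)\eta,\qquad s(\chi,L_t)\leq s(\chi_0,F_t)\leq\max\{0,s-qt\eta\}+\eta .
\]
In (1), the case $j=0$ is settled by $L=K$. If $j>0$, we may assume $\eta\leq j$, and we take $t=\lfloor j/\eta\rfloor-1$. Then $\clog(L_t/K)\leq j$ and $s(\chi,L_t)\leq\max\{0,s-qj\}+(2q+1)\eta$.

For (2), take $t=\lceil s/(q\eta)\rceil$. Then $s(\chi,L_t)\leq\eta$. By Lemma \ref{kill}, there is a finite separable extension $L/L_t$ which splits $\chi$ and has $c(L/L_t)\leq ap\eta$. Proposition \ref{diffcond} (2) gives
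\[
\clog(L/K)\leq c(L/K)\leq(t+1)\eta+ap\eta\leq s/q+(2+ap)\eta .\qedhere
\]
\end{proof}

\section{An application to the cohomology of ramification groups}

In this section $\ch(K)=0$, and we put $e=v(p)$ and $e'=pe/(p-1)$. The fixed field of $G^j_{K,\log}$ contains every finite $L/K$ with $\clog(L/K)<j$, and it is a union of finite extensions with $\clog(L/K)\leq j$. So Theorem \ref{main} describes Kato's filtration in terms of the filtered group $G_K$: the restriction of $\chi\in H^q(K)$ to $G^j_{K,\log}$ is zero if $qj>s(\chi,K)$, and non-zero if $qj<s(\chi,K)$.

\begin{cor}\label{uniform}
If $\chi\in H^q(K)$ is killed by $p^a$, then
\[
\inf\{\clog(L/K)\mid\chi_L=0\}\leq\frac eq\Bigl(a+\frac1{p-1}\Bigr).
\]
\end{cor}

\begin{proof}
If $v(y)>e(a+\frac1{p-1})$, then $1+yT$ is a $p^a$-th power in $\wt K$. By \eqref{test}, it follows that $s(\chi,K)\leq e(a+\frac1{p-1})$. Apply Theorem \ref{main} (2).
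\end{proof}

\begin{rmk}
Normalize $v(\pi)=1$, and suppose that $1+e'/q<e$. This holds for all large $e$ when $q\geq2$ and $(p,q)\neq(2,2)$. By Corollary \ref{uniform} and \eqref{sandwich}, every class of order $p$ in $H^q(K)$ is then split by an extension whose non-logarithmic ramification is bounded by $e$. These are the extensions which \cite[Theorem 1.2]{Ha} identifies with extensions of $k((u))$. The Swan conductor of such a class may nevertheless be as large as $e'>e$.
\end{rmk}

For a complete discrete valuation field $E$ of mixed characteristic, the Galois symbol $K^M_r(E)/p^a\to H^r(E,\mu_{p^a}^{\otimes r})$ is bijective (\cite[Theorem 5.12]{BK}). In particular $H^{q-1}(E,\bQ_p/\bZ_p(q-1))$ is divisible. So if $\mu_p\subseteq E$, the choice of a primitive $p$-th root of unity gives identifications
\begin{equation}\label{BK}
K^M_q(E)/p=H^q(E,\bF_p)=H^q(E)[p].
\end{equation}

\begin{lem}\label{symbol}
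Suppose $\mu_p\subseteq E$, and let $b_1,\ldots,b_q$ be distinct members of a logarithmic basis of $E$. Then the symbol $\chi=\{b_1,\ldots,b_q\}\in H^q(E)[p]$ satisfies $s(\chi,E)=e'$.
\end{lem}

\begin{proof}
The proof of Corollary \ref{uniform} shows that $s(\chi,E)\leq e'$. If the inequality were strict, then by (K4) and \eqref{BK} the class $\chi\in K^M_q(E)/p$ would be a sum of symbols with first entry in $1+\fm_E$. The homomorphism $\dlog:K^M_q(E)/p\to\Omega^q(E)$ kills such symbols, but it does not kill $\chi$.
\end{proof}

\begin{thm}\label{cohom}
Let $0<i\leq j$ be rational numbers.
\begin{enumerate}
\item The pro-$p$ group $G^j_{K,\log}$ has cohomological dimension $d(K)$.
\item For every integer $q$ with $1\leq q\leq d(K)$, the restriction map
\[
H^q(G^i_{K,\log},\bF_p)\to H^q(G^j_{K,\log},\bF_p)
\]
is zero if $q(j-i)>e'$ and non-zero if $q(j-i)<e'$.
\end{enumerate}
\end{thm}

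\begin{proof}
Replacing $K$ by a tame extension changes neither the groups nor $d(K)$. So we may assume that $\mu_p\subseteq K$ and that $\eta=\eta_K$ is as small as we like.

We begin with (2). Suppose $q(j-i)>e'$. A class in $H^q(G^i_{K,\log},\bF_p)$ comes from a class $\chi\in H^q(E,\bF_p)$, for some finite $E/K$ with $\clog(E/K)\leq i$. By Corollary \ref{uniform} and \eqref{BK}, it is split by some $L/E$ with $\clog(L/E)<j-i$. Corollary \ref{logineq} (1) gives $\clog(L/K)<j$. So the class vanishes on $G^j_{K,\log}$.

Now suppose $q(j-i)<e'$. We take $\eta$ so small that
\[
\eta<\min\{i,e\},\qquad q(j-i)+(5q+1)\eta<e'.
\]
Let $S=\{b_1=\pi,b_2,\ldots,b_q\}$ be part of a logarithmic basis of $K$, and put $K'=K^S$. Form the tower $(K'_t)$ with the basis $S$. Its generators $x_{h,t}$ are algebraic over $K$. Let $u\geq0$ be the largest integer with $(u+1)\eta<i$, and put $t=\lceil j/\eta\rceil$. Then $0\leq(t-u)\eta\leq j-i+3\eta$. Put
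\[
E=K(x_{1,u},\ldots,x_{q,u}),\qquad\chi=\{x_{1,u},\ldots,x_{q,u}\}\in H^q(E,\bF_p).
\]
By Lemma \ref{itercond} we have $\clog(E/K)<i$, so $\chi$ restricts to a class on $G^i_{K,\log}$.

Suppose that this class vanishes on $G^j_{K,\log}$. Then $\chi$ is split by a finite extension $L\supseteq E$ with $\clog(L/K)\leq j$. By Lemma \ref{basic} (2) and \eqref{sandwich}, we have $c(LK'/K')\leq(t+1)\eta$. By Lemma \ref{steps} and Lemma \ref{symbol}, we have $s(\chi,K'_u)=e'$. Corollary \ref{lower} for $K'$, with $d=q$, now gives
\[
0=s(\chi,LK'_t)\geq e'-q(t-u)\eta-(2q+1)\eta\geq e'-q(j-i)-(5q+1)\eta>0 .
\]
This contradiction proves (2).

Taking $i=j$ in (2), we get $H^q(G^j_{K,\log},\bF_p)\neq0$ for $1\leq q\leq d(K)$. If $q>d(K)$, then $\Omega^q(E)=0$ for every finite $E/K$. By (K3) and (K1), every class in $H^q(E)$ is then split by an unramified extension of $E$. The fixed field of $G^j_{K,\log}$ contains all unramified extensions of its finite subextensions, so $H^q(G^j_{K,\log},\bF_p)=0$ by \eqref{BK}. As $G^j_{K,\log}$ is a pro-$p$ group, this proves (1).
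\end{proof}

\begin{rmk}
For $j>\eta_K$ we have $G^j_{K,\log}\subseteq G^j_K\subseteq G^{j-\eta_K}_{K,\log}$. So the non-logarithmic groups $G^j_K$ with $j>\eta_K$ also have cohomological dimension $d(K)$. Each of these groups, logarithmic or not, is a free pro-$p$ group if and only if $k$ is perfect. In characteristic $p$ they are always free, because the absolute Galois group has $p$-cohomological dimension at most one. Thus, when $k$ is imperfect, the kernels of the isomorphic quotients in \cite[Theorem 1.2]{Ha} have different cohomological dimensions in the two characteristics, as soon as $j>\eta_K$.
\end{rmk}

\end{document}
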